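\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\phi}{\varphi}
\newcommand{\E}{\mathsf{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Ev}{\mathsf{F}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\CTLs}{\ensuremath{\mathrm{CTL}^*}}
\newcommand{\ACTLs}{\ensuremath{\mathrm{ACTL}^*}}
\newcommand{\XCTLs}{\ensuremath{\exists\mathrm{CTL}^*}}
\newcommand{\MCTLs}{\ensuremath{\exists\mathrm{CTL}^*_{\mathrm{mon}}}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Z}{\mathbb{Z}_3}
\newcommand{\N}{\mathcal{N}}
\newcommand{\nm}[1]{\mathit{#1}}
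\newcommand{\up}{\langle\uparrow\rangle}

\begin{document}

\title{Witness Synthesis and the Universal Fragment of \CTLs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\ACTLs{} is the fragment of the temporal logic \CTLs{} in which all path quantifiers are universal. Its formulas are preserved under {\em refinement}, that is, when behaviour is removed from a model. We settle whether it expresses all \CTLs{} properties that are preserved in this way. It does not: there is a counterexample already in CTL, and it is {\em undecidable} whether a preserved \CTLs{} formula has an equivalent in \ACTLs. We then find the right fragment. The preserved formulas are, up to equivalence, those built with universal path quantifiers over {\em monotone} path formulas. It is moreover {\em decidable} whether a $\mu$-calculus formula that is preserved under refinement has an equivalent in \CTLs. The positive results use a construction resembling the one behind arrow update synthesis, with infinite paths in place of single steps.
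\end{abstract}

\paragraph*{Keywords:} temporal logic, synthesis, refinement, preservation theorems, expressivity

\section{Introduction}

\paragraph*{Branching time logic}
A reactive system is commonly modelled as a set of states with a transition relation and a valuation. Linear temporal logic (LTL) describes one infinite path through such a model, with operators for `next', `until' and `always'. The logic \CTLs{} \cite{EH} adds the quantifiers $\E$ (`on some path') and $\A$ (`on all paths'), which may be nested freely. Its fragment CTL has one temporal operator per quantifier. Both embed in the modal $\mu$-calculus.

\paragraph*{Simulation and refinement}
A model $u$ {\em simulates} a model $t$ if it can match the steps of $t$ one by one, through states with equal valuations. We then call $t$ a {\em refinement} of $u$. In verification, $u$ is an abstraction of a concrete system $t$. In dynamic epistemic logic, $t$ results from informing the agents in $u$ \cite{RML}. Below, the model on the left refines the one on the right. The converse fails, since $\E\X(\E\X p\wedge\E\X q)$ holds only on the right.

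\begin{center}
\begin{tikzpicture}
\node (a) at (0,0) {$\fbox{$\circ$}$};
\node (b1) at (1.5,.5) {$\circ$};
\node (b2) at (1.5,-.5) {$\circ$};
\node (c1) at (3,.5) {$p$};
\node (c2) at (3,-.5) {$q$};
\draw[->] (a)--(b1); \draw[->] (a)--(b2);
\draw[->] (b1)--(c1); \draw[->] (b2)--(c2);
\draw[->] (c1) edge[loop right] (c1);
\draw[->] (c2) edge[loop right] (c2);
\node at (5,0) {\large $\preceq$};
\node (d) at (6.3,0) {$\fbox{$\circ$}$};
\node (e) at (7.8,0) {$\circ$};
\node (f1) at (9.3,.5) {$p$};
\node (f2) at (9.3,-.5) {$q$};
\draw[->] (d)--(e); \draw[->] (e)--(f1); \draw[->] (e)--(f2);
\draw[->] (f1) edge[loop right] (f1);
\draw[->] (f2) edge[loop right] (f2);
\end{tikzpicture}
\end{center}

Call a formula {\em downward closed} if its truth passes from a model to all refinements, and {\em upward closed} if its negation is downward closed. Downward closed formulas are the ones that can be verified on an abstraction. The standard language for them is \ACTLs, in which negation applies only to atoms and $\A$ is the only path quantifier \cite{GL}.

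\paragraph*{Preservation theorems}
A preservation theorem, in the style of {\L}o\'s and Tarski, states that such a syntactic restriction loses nothing. In basic modal logic \cite{ABN} and in the $\mu$-calculus \cite{DH}, every downward closed formula has an equivalent without diamonds. The logics between those two are harder, because they are not compact and are typically not closed under the automata constructions that serve the $\mu$-calculus. For CTL the theorem fails. Boja\'nczyk \cite{Boj} found a downward closed CTL formula that has no equivalent in the universal fragment of CTL. His formula, however, states that all paths satisfy an LTL formula, so it does have an equivalent in \ACTLs. This leaves the following problem, to which we know of no earlier answer.
\begin{quote}
Is every downward closed \CTLs{} formula equivalent to a formula of \ACTLs? If not, which fragment do the downward closed formulas form?
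\end{quote}

\paragraph*{Definability}
A related task is to decide whether a given property can be expressed in a given logic. For LTL and regular word languages this is classical \cite{DG}. For \CTLs{} and regular tree languages it is a long-standing problem; see \cite{BSW}. Algorithms have been found for special cases, such as whether an LTL formula can be expressed in universal CTL \cite{Boj} and, recently, in CTL with past \cite{BDMMP}. We consider the target logics \CTLs{} and \ACTLs, and all downward closed $\mu$-calculus formulas as inputs.

\paragraph*{Synthesis}
The starting point for our question is the arrow update synthesis of van Ditmarsch, van der Hoek, Kooi and Kuijer \cite{AUS}, which builds on work of Hales \cite{Hales}. Write $\up\phi$ for `some update makes $\phi$ true'. For modal $\phi$ this amounts to `some refinement satisfies $\phi$'. The central validity of \cite{AUS} is
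\[ \up\Bigl(\bigwedge_i\lozenge\phi_i\wedge\square\psi\Bigr)\ \leftrightarrow\ \bigwedge_i\lozenge\up(\phi_i\wedge\psi). \]
Its proof attaches separately synthesized witnesses for the diamonds to a fresh root, and discards all other arrows. Recursively this gives one update, independent of the model, that achieves a modal goal wherever that is possible. It also gives the modal preservation theorem: if $\phi$ is upward closed then $\phi$ is equivalent to $\up\phi$, and the rewriting removes every box.

For \CTLs{} the quantifier $\up$ cannot be eliminated (Section~\ref{sec.binary}). Our construction of witnesses is similar, however. We attach witnesses along a fresh {\em path} instead of at a fresh root. To prove this correct, we evaluate formulas in a model whose one-step modality is the combination $\lozenge\up$ found on the right above. The result is one transformation of models that preserves all upward closed formulas of a given depth, and that reduces questions about them to questions about words.

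Nested paths also occur in the tree-like counterexamples of Clarke, Jha, Lu and Veith \cite{CJLV}, for formulas that are syntactically universal. The plan of saturating a model in order to bound the witnesses for a semantically preserved formula goes back to Rossman's homomorphism preservation theorem \cite{Rossman}.

\paragraph*{Positive logic on words}
Our negative results owe much to Kuperberg \cite{Kup}. He showed that a monotone first-order property of words need not be definable without negation, and that such definability is undecidable. From him we take a language based on counting modulo three, the game argument that shifts a word by one position, and the idea of superimposing successive configurations of a machine. We transfer these ideas to branching time, and prove in full the variants that we need.

\paragraph*{Results in the paper}
We show the following.
\begin{enumerate}
\item Some downward closed CTL formula has no equivalent in \ACTLs, even over finite models (Theorem~\ref{thm.failure}). This strengthens the result of \cite{Boj} from universal CTL to \ACTLs.
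\item It is undecidable whether a downward closed \CTLs{} formula has an equivalent in \ACTLs{} (Theorem~\ref{thm.undec}).
\item The downward closed \CTLs{} formulas are captured by a decidable extension of \ACTLs, in which path formulas are required to be monotone instead of negation-free (Theorem~\ref{thm.pres}).
\item It is decidable whether a downward closed $\mu$-calculus formula has an equivalent in \CTLs{} (Theorem~\ref{thm.dec}).
\end{enumerate}
Table~\ref{tab.overview} places these among the known preservation theorems. Witnesses are easier to describe than counterexamples, so most of the paper is phrased dually, for upward closed formulas and the existential fragment \XCTLs.

\begin{table}[h]
\centering
\begin{tabular}{lcl}
\hline
Logic & Downward closed $=$ universal syntax & Source\\
\hline
basic modal logic & yes & \cite{ABN}\\
CTL & no & \cite{Boj}\\
\CTLs & no & Theorem~\ref{thm.failure}\\
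extended \CTLs & yes & Corollary~\ref{cor.ext}\\
$\mu$-calculus & yes & \cite{DH}\\
\hline
\end{tabular}
\caption{Preservation under refinement, for logics of increasing expressivity.}
\label{tab.overview}
\end{table}

\paragraph*{Overview of content}
Section~\ref{sec.logic} defines the logics and gives the formula that will be our counterexample. Section~\ref{sec.synth} constructs witnesses and derives the preservation theorem. Section~\ref{sec.dec} turns this into a decision procedure for definability in \CTLs. Section~\ref{sec.expr} shows that \ACTLs{} is too weak, and Section~\ref{sec.undec} that definability in it is undecidable.

\section{Branching time logic}\label{sec.logic}

Let $P$ be a finite non-empty set of {\em atoms}, and let $\Sigma=2^P$.

\subsection{Structures}

A {\em model} $M=(S,R,\lambda)$ consists of a set of states, a serial relation $R\subseteq S\times S$, and a labelling $\lambda:S\to\Sigma$. We use $t,u,c$ for {\em pointed models} $(M,s)$, and we identify a pointed model with the submodel generated by its point and with isomorphic copies. A {\em forest} is a set of pointed models, possibly empty. For $t=(M,s)$ let $\lambda(t)=\lambda(s)$, and let $\partial t$ be the forest $\{(M,s')\mid sRs'\}$. A {\em path} from $t$ is an infinite sequence $t=t_0,t_1,\dots$ with $t_{i+1}\in\partial t_i$.

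A relation $Z$ between the states of $M$ and $M'$ is a {\em simulation} if $sZs'$ implies:
\begin{description}
\item[atoms] $s$ and $s'$ have the same label;
\item[forth] each successor of $s$ is related by $Z$ to a successor of $s'$.
\end{description}
We write $t\preceq u$ if a simulation relates the point of $t$ to that of $u$. For forests, $F\preceq G$ means that each $t\in F$ has a $u\in G$ with $t\preceq u$. Thus $t\preceq u$ iff $\lambda(t)=\lambda(u)$ and $\partial t\preceq\partial u$.

\begin{definition}[Caterpillar]
Let $a_0,a_1,\ldots\in\Sigma$ and let $F_0,F_1,\dots$ be forests. The {\em caterpillar} $\cat(a_i,F_i)_i$ has fresh states $v_0,v_1,\dots$, called its {\em spine}, and disjoint copies of the members of the {\em side forests} $F_i$. State $v_i$ has label $a_i$. Its successors are $v_{i+1}$ and the points of the members of $F_i$. The point is $v_0$.
\end{definition}

By following the spine through a simulation we see that
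\begin{equation}\label{eq.cat}
\cat(a_i,F_i)_i\preceq t\quad\text{iff}\quad\text{some path $t_0,t_1,\dots$ from $t$ has $\lambda(t_i)=a_i$, $F_i\preceq\partial t_i$ for all $i$.}
\end{equation}

\subsection{Syntax}

\begin{definition}[Syntax]
The {\em state formulas} $\phi$ and {\em path formulas} $\psi$ of \CTLs{} are
\[\begin{array}{lll}
\phi&::=&p\mid\neg p\mid\phi\wedge\phi\mid\phi\vee\phi\mid\E\psi\mid\neg\E\psi\\
\psi&::=&\phi\mid\psi\wedge\psi\mid\psi\vee\psi\mid\X\psi\mid\psi\U\psi\mid\G\psi
\end{array}\]
where $p\in P$. The fragment \XCTLs{} omits the construct $\neg\E\psi$.
\end{definition}

Other negations are abbreviations, obtained by pushing $\neg$ inwards. We put $\Ev\psi:=\top\U\psi$ and $\A\psi:=\neg\E\neg\psi$. Up to equivalence, \ACTLs{} consists of the negations of the formulas of \XCTLs. The {\em depth} $d(\phi)$ is the nesting depth of $\E$.

An {\em LTL formula} is a path formula without $\E$. Let $Q$ be a finite set of fresh atoms. An LTL formula over $P\cup Q$ is {\em positive} if no atom of $Q$ is negated in it. It is {\em monotone} if it remains true in a word when atoms of $Q$ are added at arbitrary positions. We use `monotone' for sets of infinite words as well. Positive formulas are monotone. Monotonicity of an $\omega$-regular language is decidable, by comparing the language with its upward closure.

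\begin{definition}[Monotone fragment]
\MCTLs{} is the least set of state formulas that contains all $p$ and $\neg p$, is closed under $\wedge$ and $\vee$, and contains $\E\psi[\phi_1/q_1,\dots,\phi_n/q_n]$ whenever it contains $\phi_1,\dots,\phi_n$ and $\psi$ is a monotone LTL formula over $P\cup\{q_1,\dots,q_n\}$.
\end{definition}

With `positive' in place of `monotone', this definition gives \XCTLs.

\subsection{Semantics}\label{sec.sem}

State formulas are evaluated in pointed models, and path formulas on paths $\pi=t_0,t_1,\dots$. Write $\pi^i$ for $t_i,t_{i+1},\dots$. The Boolean clauses are standard, and the others are:
\[\begin{array}{lcl}
t\models p&\text{iff}&p\in\lambda(t)\\
t\models\E\psi&\text{iff}&\pi\models\psi\text{ for some path $\pi$ from $t$}\\
\pi\models\phi&\text{iff}&t_0\models\phi\\
\pi\models\X\psi&\text{iff}&\pi^1\models\psi\\
\pi\models\psi\U\chi&\text{iff}&\text{for some $j$, $\pi^j\models\chi$ and $\pi^i\models\psi$ for all $i<j$}\\
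\pi\models\G\psi&\text{iff}&\pi^i\models\psi\text{ for all $i$.}
\end{array}\]
A formula $\phi$ is {\em upward closed} if $t\models\phi$ and $t\preceq u$ imply $u\models\phi$. All formulas of \MCTLs{} are upward closed, by induction: a simulation takes a path to a path with the same labels, along which the arguments $\phi_i$ can only change from false to true.

We use the following standard facts. On infinite words, LTL and first-order logic are effectively equivalent, and it is decidable whether an $\omega$-regular language is definable in them \cite{DG}. The $\mu$-calculus is decidable and has the finite model property \cite{BW}, and \CTLs{} translates effectively into it \cite{Dam}. In particular, equivalence of formulas of these logics is decidable.

Being downward closed is the same as being preserved under restriction to a subset of the states (on which $R$ is still serial). Indeed, let $Z$ be a simulation from $M$ to $M'$. Add the pairs $(s,s')\in Z$ to $M'$ as new states, with the label of $s'$, with componentwise transitions among them, and with transitions to the successors of $s'$. In this model $(s,s')$ is bisimilar to $s'$, and in its restriction to $Z$ it is bisimilar to $s$. So our results are also about the {\L}o\'s--Tarski property in its usual form.

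\subsection{Example}\label{sec.rainbow}

Let $P=\{r_0,r_1,r_2\}$, with indices in $\Z$, and abbreviate $\E\X r_\sigma$ by $q_\sigma$. A state is {\em marked} if it satisfies $\nm{mk}:=q_0\vee q_1\vee q_2$. A finite path $s_0\dots s_m$ {\em hits} the {\em offset} $o\in\Z$ if $s_i\models q_{o+i}$ for some $i$. It is a {\em rainbow} if all its states are marked and it hits all three offsets. Simulations take rainbows to rainbows, so the existence of a reachable rainbow is upward closed. Although its definition counts modulo three, this property can be expressed in CTL.

Let $\nm{short}$ be a formula, built with $\E\X$, which says that a rainbow of one or two states starts here. With $\sigma$ ranging over $\Z$ and $\epsilon$ over $\{1,-1\}$, put
\[\begin{array}{lcl}
\nm{only}_\sigma&:=&q_\sigma\wedge\neg q_{\sigma+1}\wedge\neg q_{\sigma+2}\\
\nm{step}_\epsilon&:=&\bigvee_\sigma(\nm{only}_\sigma\wedge\E\X q_{\sigma+1+\epsilon})\\
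\nm{goal}_\epsilon&:=&\E\bigl((\bigvee_\sigma\nm{only}_\sigma\wedge\neg\nm{step}_1\wedge\neg\nm{step}_{-1})\U\nm{step}_\epsilon\bigr)\\
\nm{fork}&:=&\bigvee_{\sigma,\epsilon}\bigl(\nm{only}_\sigma\wedge\nm{step}_{-\epsilon}\wedge(\nm{step}_\epsilon\vee\E\X(\nm{only}_{\sigma+1}\wedge\nm{goal}_\epsilon))\bigr)\\
\rho&:=&\E\Ev\Bigl(\nm{short}\vee\bigvee_{\sigma,\epsilon}\bigl(q_{\sigma-1-\epsilon}\wedge\E\X(\nm{only}_\sigma\wedge(\nm{goal}_\epsilon\vee\E(\nm{mk}\U\nm{fork})))\bigr)\Bigr).
\end{array}\]
Detecting a violation at a state where two kinds of continuation meet, as $\nm{fork}$ does, is in the spirit of the example in \cite{Boj}.

\begin{proposition}\label{prop.rho}
The CTL formula $\rho$ holds iff a rainbow starts in some reachable state. In particular, $\rho$ is upward closed.
\end{proposition}
\begin{proof}
Suppose $s\models\nm{only}_\sigma\wedge\nm{goal}_\epsilon$. If a state satisfies $\nm{only}_\tau$ and neither $\nm{step}$ formula, then its marked successors satisfy $\nm{only}_{\tau+1}$. So on the path that witnesses $\nm{goal}_\epsilon$, the $i$th state satisfies $\nm{only}_{\sigma+i}$. One further step gives a marked path from $s$ that hits $\sigma+\epsilon$. It follows that from a $\nm{fork}$ state, each of the three offsets is hit by some marked path.

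Now let $\rho$ hold by its second disjunct, with $s_0\models q_{\sigma-1-\epsilon}$ and a successor $s_1\models\nm{only}_\sigma$. The path $s_0s_1$ hits $\sigma-1-\epsilon$ and $\sigma-1$. Either $\nm{goal}_\epsilon$ extends it so as to hit $\sigma-1+\epsilon$, or it extends through marked states to a $\nm{fork}$ state, from which any offset can be hit. Both give a rainbow.

Conversely, take a shortest reachable rainbow $s_0\dots s_m$. If $m\leq1$ then $s_0\models\nm{short}$. Otherwise, some offset is hit only at $s_0$ and another only at $s_m$. Write these as $o-\epsilon$ and $o+\epsilon$. Then $s_0\models q_{o-\epsilon}$, $s_i\models\nm{only}_{o+i}$ for $0<i<m$, and $s_{m-1}\models\nm{step}_\epsilon$. If $0<i<m$ and none of $s_i,\dots,s_{m-1}$ satisfies $\nm{step}_{-\epsilon}$, then $s_i\models\nm{goal}_\epsilon$. So either $s_1\models\nm{goal}_\epsilon$, or the last of $s_1,\dots,s_{m-1}$ to satisfy $\nm{step}_{-\epsilon}$ satisfies $\nm{fork}$. Hence $\rho$ holds, with $\sigma=o+1$.
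\end{proof}

\section{Witness synthesis}\label{sec.synth}

We aim to rewrite an upward closed formula into \MCTLs. We first show that its truth always has a witness made of boundedly nested caterpillars. We then evaluate formulas on a caterpillar by looking at a word, and finally describe the nested witnesses by formulas.

\subsection{Witnesses of bounded rank}

\begin{definition}[Rank, synthesized witnesses]
Only the empty forest has {\em rank} $\leq0$. A forest has rank $\leq k+1$ if its members are caterpillars whose side forests have rank $\leq k$. For a forest $F$, let $C_0(F)=\emptyset$ and
\[ C_{k+1}(F)=\{\cat(\lambda(t_i),C_k(\partial t_i))_i\mid t_0,t_1,\dots\text{ is a path with }t_0\in F\}. \]
\end{definition}

Like a synthesized arrow update, $C_k$ is fixed in advance of the model. Unlike an arrow update model it is infinitary, because it makes a copy of every path.

\begin{lemma}\label{lem.rank}
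$C_k(F)$ has rank $\leq k$, and $C_k(F)\preceq F$. If $G$ has rank $\leq k$ and $G\preceq F$, then $G\preceq C_k(F)$. In particular, $C_k(F)\preceq C_{k+1}(F)$.
\end{lemma}
\begin{proof}
The first two claims follow by induction from (\ref{eq.cat}). The third is trivial for $k=0$. Let $\cat(a_i,G_i)_i\preceq t_0\in F$, where the $G_i$ have rank $\leq k$. By (\ref{eq.cat}) there is a path with $\lambda(t_i)=a_i$ and $G_i\preceq\partial t_i$. By induction $G_i\preceq C_k(\partial t_i)$, so the caterpillar is simulated by the member of $C_{k+1}(F)$ for that path. For the last claim, note that rank $\leq k$ implies rank $\leq k+1$.
\end{proof}

Write $t\approx_ku$ if $\lambda(t)=\lambda(u)$ and, for all $G$ of rank $\leq k$, we have $G\preceq\partial t$ iff $G\preceq\partial u$. By Lemma~\ref{lem.rank},
\begin{equation}\label{eq.sandwich}
\text{if $c\preceq t$ and $C_k(\partial t)\subseteq\partial c$, then $c\approx_kt$.}
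\end{equation}

\begin{theorem}\label{thm.rank}
Let $\phi$ be an upward closed \CTLs{} formula with $d(\phi)\leq k$. If $t\approx_ku$, then $t\models\phi$ iff $u\models\phi$.
\end{theorem}
\begin{proof}
Choose an infinite cardinal $\kappa=\kappa^{\aleph_0}$ that bounds the sizes of $t$ and $u$. Let $\N$ be the model whose states are the pointed models of size at most $\kappa$, up to isomorphism. State $t$ has label $\lambda(t)$, and there is a transition $t\to t'$ iff $\{t'\}\preceq\partial t$. So a step in $\N$ is an ordinary step followed by a refinement. This relation is serial. The caterpillars constructed below have size at most $\kappa$, because a model of that size has at most $\kappa$ paths.

Let $t=(M,s)$ be a state of $\N$. The map $s'\mapsto(M,s')$ is a simulation from $M$ to $\N$. The set of pairs $(t',s')$ with $t'\preceq(M,s')$ is a simulation from $\N$ to $M$. As $\phi$ is upward closed, we get that $t\models\phi$ iff $(\N,t)\models\phi$. It therefore suffices to prove the following for all $k$ and all states $t,u$ of $\N$.
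\begin{quote}
If $t\approx_ku$, then $(\N,t)$ and $(\N,u)$ satisfy the same state formulas of depth $\leq k$, whether upward closed or not.
\end{quote}
For $k=0$ this is clear. Assume it for $k$, let $t\approx_{k+1}u$, and let $t=t_0\to t_1\to\cdots$ be a path in $\N$. For $i\geq1$ define
\[ c_i=\cat(\lambda(t_j),C_k(\partial t_j))_{j\geq i}. \]

We first show that $c_i\preceq t_i$. Choose an ordinary path $t_i=t'_i,t'_{i+1},\dots$ such that $t_j\preceq t'_j$ for all $j\geq i$. This can be done step by step, because $\{t_{j+1}\}\preceq\partial t_j\preceq\partial t'_j$. Then $C_k(\partial t_j)\preceq\partial t_j\preceq\partial t'_j$, and (\ref{eq.cat}) gives $c_i\preceq t_i$. By (\ref{eq.sandwich}) we also have $c_i\approx_kt_i$.

Next, $c_{i+1}\in\partial c_i$, so $c_i\to c_{i+1}$. The forest $\{c_1\}$ has rank $\leq k+1$, and $\{c_1\}\preceq\{t_1\}\preceq\partial t$. Since $t\approx_{k+1}u$, it follows that $\{c_1\}\preceq\partial u$, that is, $u\to c_1$.

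Thus $u,c_1,c_2,\dots$ is a path in $\N$, and it is related by $\approx_k$ to $t_0,t_1,t_2,\dots$ at every position. By the induction hypothesis the two paths agree everywhere on state formulas of depth $\leq k$. So they satisfy the same path formulas built from these. By symmetry, $t$ and $u$ agree in $\N$ on all $\E\psi$ of depth $\leq k+1$, and hence on their Boolean combinations.
\end{proof}

The subformulas of $\phi$ need not be upward closed, so there is no direct induction on $\phi$. The passage to $\N$ is what makes one possible.

\begin{corollary}\label{cor.witness}
Let $\phi$ be an upward closed \CTLs{} formula with $d(\phi)\leq k$, and let $c\in C_{k+1}(\{t\})$. Then $t\models\phi$ iff $c\models\phi$.
\end{corollary}
\begin{proof}
We have $c\approx_kt$ by (\ref{eq.sandwich}).
\end{proof}

\subsection{Reduction to words}

Call a relation $\sim$ on forests {\em compatible} if it satisfies both of the following.
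\begin{itemize}
\item If $F_i\sim G_i$ for all $i$ in some index set, then $\bigcup_iF_i\sim\bigcup_iG_i$.
\item If $F_i\sim G_i$ for all $i\in\mathbb N$, then $\{\cat(a_i,F_i)_i\}\sim\{\cat(a_i,G_i)_i\}$ for all labels $a_i$.
\end{itemize}
It {\em respects} $\phi$ if, whenever $F\sim G$ and a member of $F$ satisfies $\phi$, so does a member of $G$. The relation $\preceq$ is compatible, and it respects every upward closed formula.

Let $\phi$ be a \CTLs{} formula, with set of subformulas $\Phi$. The {\em profile} $\pr_\phi(F)$ is the set of all $T\subseteq\Phi$ such that some path from a member of $F$ satisfies every formula in $T$. Write $F\equiv_\phi G$ if the profiles are equal.

We view a word over an alphabet $\Sigma\times2^B$ as a first-order structure, with the order $<$, predicates for the labels in $\Sigma$, and a predicate $Q_b$ for each $b\in B$. A sentence is {\em positive} if no $Q_b$ is in the scope of a negation. The next lemma is an instance of the composition method (see \cite{MR}), in which we keep track of negations.

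\begin{lemma}\label{lem.words}
For each $T_0\subseteq\Phi$ there is a first-order sentence that holds in the word $(a_i,\pr_\phi(F_i))_i$ iff $T_0\in\pr_\phi(\{\cat(a_i,F_i)_i\})$. If $\phi\in\XCTLs$, the sentence is positive. The equivalence $\equiv_\phi$ has finitely many classes, is compatible, and respects $\phi$.
\end{lemma}
\begin{proof}
Here $Q_T(y)$ means $T\in\pr_\phi(F_y)$. By simultaneous recursion we define:
\begin{itemize}
\item for state formulas $\chi\in\Phi$, a formula $\chi^\circ(x)$ saying that $v_x\models\chi$;
\item for $\psi\in\Phi$, a formula $\psi^\infty(x)$ saying that $v_xv_{x+1}\cdots\models\psi$;
\item for $\psi\in\Phi$ and $T\subseteq\Phi$, a formula $\psi^T(x,y)$. For $x\leq y$ it says that $v_x\cdots v_y\pi\models\psi$, where $\pi$ is any path from a member of $F_y$ that satisfies exactly the formulas of $\Phi$ that are in $T$.
\end{itemize}
Literals are read off the labels, and $\wedge,\vee$ are translated as themselves. For a state formula $\chi$, both $\chi^\infty$ and $\chi^T$ are $\chi^\circ(x)$. On temporal operators, $\psi^\infty$ is the usual translation of LTL. Writing $[\ldots]$ for a truth constant, the remaining clauses are
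\[\begin{array}{lcl}
(\X\psi)^T&:=&(x<y\wedge\psi^T(x+1,y))\vee(x=y\wedge[\psi\in T])\\
(\G\psi)^T&:=&(\forall z\in[x,y]\ \psi^T(z,y))\wedge[\G\psi\in T]\\
(\psi\U\chi)^T&:=&\exists z\in[x,y]\,\bigl(\chi^T(z,y)\wedge\forall z'\in[x,z)\ \psi^T(z',y)\bigr)\\
&&{}\vee\bigl((\forall z\in[x,y]\ \psi^T(z,y))\wedge[\psi\U\chi\in T]\bigr)\\
(\E\psi)^\circ&:=&\psi^\infty(x)\vee\exists y\geq x\ \bigvee_T(Q_T(y)\wedge\psi^T(x,y))\\
(\neg\E\psi)^\circ&:=&\neg(\E\psi)^\circ.
\end{array}\]
The clause for $\E$ is correct because a path either stays on the spine or leaves it for good, and because $\psi^T$ implies $\psi^{T'}$ when $T\subseteq T'$. The required sentence is $(\E\bigwedge T_0)^\circ$ at position $0$. Only the last clause puts a predicate $Q_T$ under a negation.

It follows that the profile of a caterpillar depends only on its labels and on the profiles of its side forests. The profile of a union is the union of the profiles. Finally, a member of $F$ satisfies $\phi$ iff $\{\phi\}\in\pr_\phi(F)$.
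\end{proof}

We need the standard counterpart for a $\mu$-calculus formula $\phi$. The {\em type} of a pointed model is the set of formulas in the Fischer--Ladner closure of $\phi$ that it satisfies. The type of a forest is the set of types of its members. Write $F\equiv^\mu_\phi G$ if $F$ and $G$ have the same type, and let $\Theta$ be the finite set of types of forests.

\begin{lemma}\label{lem.mu}
The equivalence $\equiv^\mu_\phi$ is compatible and respects $\phi$. One can compute $\Theta$ and, for each $z\in\Theta$, a B\"uchi automaton for the words $(a_i,z_i)_i$ such that $\{\cat(a_i,F_i)_i\}$ has type $z$ when each $F_i$ has type $z_i$.
\end{lemma}
\begin{proof}
The claims about unions and about $\phi$ are immediate. In the evaluation game \cite{BW} on a caterpillar, a play that enters a side forest stays there, and the type of the state entered determines who wins from that point. If we stop the game there, what remains depends only on $(a_i,z_i)_i$. This proves compatibility.

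By decidability and the finite model property we can compute $\Theta$, with a finite forest of finite models for each type. A caterpillar with these side forests is interpretable in finitely many copies of the word $(a_i,z_i)_i$. Its type is therefore definable in monadic second-order logic (MSO) over that word, and B\"uchi's theorem gives the automata.
\end{proof}

\subsection{Describing the witnesses}\label{sec.describe}

Profiles are not ordered in a way that reflects simulation. We therefore pass to an ordered quotient, a simple form of forest algebra (compare \cite{BSW}).

\begin{definition}[Precongruence]
A {\em precongruence} is a compatible preorder $\sqsubseteq$ on forests that contains $\preceq$ and has finitely many equivalence classes.
\end{definition}

\begin{lemma}\label{lem.closure}
Let $\equiv_1,\dots,\equiv_n$, with $n\geq1$, be compatible equivalences with finitely many classes. The transitive closure of ${\preceq}\cup{\equiv_1}\cup\dots\cup{\equiv_n}$ is a precongruence. It respects every formula that these $n+1$ relations respect.
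\end{lemma}
\begin{proof}
Only compatibility needs an argument. Consider a chain of steps in the given relations. If two forests on it are related by $\equiv_1$, the segment between them can be replaced by one step. So the lengths of shortest chains have a common bound $N$. All the relations are reflexive. Hence every such chain can be padded to one that runs $N$ times through the list $\preceq,\equiv_1,\dots,\equiv_n$. Given any family of pairs in the closure, we can now apply compatibility to the whole family, one step at a time.
\end{proof}

Fix a precongruence $\sqsubseteq$. Let $H$ be its finite partial order of classes, and $[F]$ the class of $F$. If all $F_i\sqsubseteq G$, then $\bigcup_iF_i\sqsubseteq G$. So $[\bigcup_iF_i]$ is the join of the $[F_i]$, and $H$ is a lattice with least element $[\emptyset]$. By compatibility there is a map
\[ \gamma:(\Sigma\times H)^\omega\to H,\qquad\gamma\bigl((a_i,[F_i])_i\bigr)=[\{\cat(a_i,F_i)_i\}], \]
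which is monotone in the components from $H$.

Take fresh atoms $q_x$ for $x\in H$. A letter over $P\cup\{q_x\mid x\in H\}$ is {\em decoded} as the pair consisting of its part in $P$ and the join of all $x$ such that it contains $q_x$. For $y\in H$, let $W_y$ be the set of infinite words whose decoding $w$ satisfies $y\leq\gamma(w)$. Each $W_y$ is monotone. We call $\sqsubseteq$ {\em aperiodic} if each $W_y$ is defined by an LTL formula $\psi_y$. In that case we define formulas of \MCTLs{} by
\begin{equation}\label{eq.theta}
\theta^0_y:=\bot,\qquad\theta^{k+1}_y:=\E\X\psi_y[\theta^k],\qquad\eta^k_Y:=\bigvee_{y\in Y}\E\psi_y[\theta^k]\quad(Y\subseteq H),
\end{equation}
where $\psi_y[\theta^k]$ results from substituting $\theta^k_x$ for every $q_x$. These play the part of the arrow conditions in \cite{AUS}: they state which subgoals can be achieved in a state.

\begin{lemma}\label{lem.theta}
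Let $\sqsubseteq$ be aperiodic. For all $k$ and $t$,
\[ [C_k(\partial t)]=\bigvee\{y\mid t\models\theta^k_y\}. \]
If $\sqsubseteq$ respects $\phi$, and $Y$ is the set of classes of forests that have a member satisfying $\phi$, then $t\models\eta^k_Y$ iff some member of $C_{k+1}(\{t\})$ satisfies $\phi$.
\end{lemma}
\begin{proof}
For $k=0$ both sides of the equation are $[\emptyset]$. Assume the equation for $k$, and let $\pi=t_0,t_1,\dots$ be a path. The word of labels and truth values of the $\theta^k_x$ along $\pi$ is decoded as $(\lambda(t_i),[C_k(\partial t_i)])_i$. Therefore
\[ \pi\models\psi_y[\theta^k]\quad\text{iff}\quad y\leq[\{\cat(\lambda(t_i),C_k(\partial t_i))_i\}]. \]
So $t\models\theta^{k+1}_y$ iff $y\leq[\{c\}]$ for some $c\in C_{k+1}(\partial t)$. The join of these $y$ is the join of these $[\{c\}]$, which is $[C_{k+1}(\partial t)]$.

Likewise, $t\models\eta^k_Y$ iff $y\leq[\{c\}]$ for some $y\in Y$ and $c\in C_{k+1}(\{t\})$. As $\sqsubseteq$ respects $\phi$, such a $y$ exists for $c$ iff $c\models\phi$.
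\end{proof}

\begin{lemma}\label{lem.aper}
A precongruence that contains $\equiv_\phi$, for some \CTLs{} formula $\phi$, is aperiodic.
\end{lemma}
\begin{proof}
Choose a forest $F_x$ in each class $x$. The value $\gamma((a_i,x_i)_i)$ is determined by the profile of $\{\cat(a_i,F_{x_i})_i\}$. By Lemma~\ref{lem.words}, that profile is first-order definable in $(a_i,\pr_\phi(F_{x_i}))_i$. This word arises from a word over $P\cup\{q_x\mid x\in H\}$ by a letter-to-letter map. So $W_y$ is definable in first-order logic, and hence in LTL.
\end{proof}

\subsection{The preservation theorem}

\begin{theorem}\label{thm.pres}
A \CTLs{} formula is upward closed iff it is equivalent to a formula of \MCTLs. Such a formula can be computed when it exists.
\end{theorem}
\begin{proof}
The direction from right to left was noted in Section~\ref{sec.sem}. Let $\phi$ be upward closed and let $k=d(\phi)$. By Lemmas~\ref{lem.words}, \ref{lem.closure} and~\ref{lem.aper}, the transitive closure of ${\preceq}\cup{\equiv_\phi}$ is an aperiodic precongruence that respects $\phi$. By Lemma~\ref{lem.theta} and Corollary~\ref{cor.witness}, $\phi$ is equivalent to some $\eta^k_Y$. An equivalent formula can be found by enumerating \MCTLs{} and testing equivalence.
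\end{proof}

In {\em extended} \CTLs, a path formula is a B\"uchi automaton whose transitions are guarded by state formulas. This logic also translates into the $\mu$-calculus \cite{Dam}. Its existential fragment again omits $\neg\E$. For this logic, semantic monotonicity can be replaced by syntax.

\begin{corollary}\label{cor.ext}
A formula of extended \CTLs{} is upward closed iff it is equivalent to an existential one.
\end{corollary}
\begin{proof}
Existential formulas are clearly upward closed. The proof of Theorem~\ref{thm.rank} only uses that a path formula depends on the truth values, along the path, of state formulas of smaller depth. So Corollary~\ref{cor.witness} holds for the extended logic. Given an upward closed $\phi$, use the precongruence generated by $\preceq$ and $\equiv^\mu_\phi$. By Lemma~\ref{lem.mu}, each $W_y$ is accepted by a B\"uchi automaton. As $W_y$ is monotone, we may delete all negated atoms $q_x$ from the guards, written as conjunctions of literals, without changing the language. With these automata in place of the $\psi_y$, the formulas (\ref{eq.theta}) are existential, and Lemma~\ref{lem.theta} holds as before.
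\end{proof}

\subsection{Example}\label{sec.binary}

Consider the CTL formula $\A((\E\X a\wedge\E\X\neg a)\U p)$. A pointed model has a refinement satisfying it iff it satisfies
\[ \beta:=\mu Z.\ p\vee(\lozenge(a\wedge Z)\wedge\lozenge(\neg a\wedge Z)). \]
Let $b_n$ be a full binary tree of height $n$ in which siblings differ on $a$, and in which $p$ holds just at the leaves, which carry loops. Then $b_n\models\beta$.

Suppose that a caterpillar $c\preceq b_n$ satisfies $\beta$ and has side forests of rank $\leq k$. We claim that $n\leq k$. If $n>0$, two successors of the point of $c$ satisfy $\beta$, and one of them is in the side forest. So $k>0$, and that successor is a caterpillar with side forests of rank $\leq k-1$ that refines a tree $b_{n-1}$. The claim follows by induction.

By Corollary~\ref{cor.witness}, the upward closed formula $\beta$ has no equivalent in \CTLs. So the refinement quantifier cannot be eliminated from \CTLs. The example also shows one of the two obstacles to definability: witnesses of unbounded rank. The other is failure of aperiodicity. We now show that both can be detected.

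\section{Deciding definability in \CTLs}\label{sec.dec}

We use a theorem of Blumensath, Otto and Weyer. An MSO formula $\alpha(X,x)$ that is positive in the set variable $X$ defines, in each structure, stages $X^0=\emptyset$ and $X^{k+1}=\{x\mid\alpha(X^k,x)\}$. It is {\em bounded} on a class of structures if there is a $k$ such that $X^k=X^{k+1}$ throughout the class.

\begin{theorem}[\cite{BOW}]\label{thm.bow}
It is decidable whether an MSO formula $\alpha(X,x)$ that is positive in $X$ is bounded on the class of all (finite or infinite, labelled) trees.
\end{theorem}

\begin{lemma}\label{lem.bounded}
Given a finite set $H$ and monotone LTL formulas $\psi_y$ over $P\cup\{q_x\mid x\in H\}$, for $y\in H$, it is decidable whether there is a $k$ such that $\theta^k_y$ and $\theta^{k+1}_y$ are equivalent for all $y$.
\end{lemma}
\begin{proof}
By unravelling, it suffices to consider models that are trees. On a tree, the extensions of the $\theta^k_y$ are the stages of the monotone operator that sends $(X_x)_{x\in H}$ to the extensions of the formulas $\E\X\psi_y$, with $q_x$ interpreted as $X_x$. This operator is definable in MSO.

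Attach $|H|$ new leaves, distinguished by new labels, to each node. A single set of such leaves then codes the tuple $(X_x)_x$, and we get a monotone MSO formula $\alpha(X,x)$ whose stages code those above. The trees of this shape form an MSO-definable class, and we let $\alpha$ be false on all others. Finally, $\exists X'(X'\subseteq X\wedge\alpha(X',x))$ is equivalent to $\alpha$ and positive in $X$. Now apply Theorem~\ref{thm.bow}.
\end{proof}

The decision procedure is shown in Table~\ref{tab.proc}. It need not recognize which quotients of $\Theta$ come from precongruences. It tries them all and checks the outcome.

\begin{table}[h]
\begin{tabular}{lp{13.5cm}}
\hline
\multicolumn{2}{c}{Procedure $\nm{Define}(\phi)$}\\
\hline\hline
&Input: a $\mu$-calculus formula $\phi$.\\
&Output: an equivalent formula of \MCTLs, or `no'.\\
\hline\hline
1.&Compute $\Theta$. Carry out steps 2--5 for each {\em candidate}: a finite lattice $H$ with a surjection $g:\Theta\to H$, up to isomorphism.\\
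2.&For each $x\in H$ choose a forest $F_x$ whose type is mapped to $x$ by $g$. Let $\gamma((a_i,x_i)_i)$ be the $g$-image of the type of $\{\cat(a_i,F_{x_i})_i\}$. Compute automata for the languages $W_y$ defined from $\gamma$.\\
3.&Discard the candidate unless every $W_y$ is monotone and definable in LTL. Compute LTL formulas $\psi_y$ for them.\\
4.&Discard the candidate unless there is a $k$ such that $\theta^k_y$ and $\theta^{k+1}_y$ are equivalent for all $y$. Find such a $k$ by search.\\
5.&If $\phi$ is equivalent to $\eta^k_Y$ for some $Y\subseteq H$, return that formula.\\
6.&If no candidate returns a formula, return `no'.\\
\hline
\end{tabular}
\caption{Deciding definability}
\label{tab.proc}
\end{table}

\begin{theorem}\label{thm.dec}
It is decidable whether a $\mu$-calculus formula is both upward closed and equivalent to a \CTLs{} formula. In particular, definability in \CTLs{} is decidable for upward closed formulas, and for downward closed ones.
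\end{theorem}
\begin{proof}
There are finitely many candidates. Each step is effective, by Lemmas~\ref{lem.mu} and~\ref{lem.bounded} and the facts listed in Section~\ref{sec.sem}. If the procedure returns a formula, then that formula is in \MCTLs{} and is equivalent to $\phi$. So $\phi$ is upward closed and definable in \CTLs.

Conversely, let $\phi$ be upward closed and equivalent to a \CTLs{} formula $\chi$. Let $\sqsubseteq$ be the transitive closure of ${\preceq}\cup{\equiv^\mu_\phi}\cup{\equiv_\chi}$. By Lemma~\ref{lem.closure} it is a precongruence that respects $\phi$. The class of a forest depends only on its type, so the lattice $H$ of classes is a candidate. For this candidate, step 2 yields the languages $W_y$ of Section~\ref{sec.describe}. By Lemma~\ref{lem.aper} it passes step 3.

For step 4, fix $y\in H$ and consider the property $y\leq[\partial t]$ of pointed models $t$. It is upward closed, and it depends only on $\pr_\chi(\partial t)$. Since $T\in\pr_\chi(\partial t)$ iff $t\models\E\X\bigwedge T$, it is defined by a \CTLs{} formula of depth at most $K=d(\chi)+1$. Take any $t$ and any $c\in C_{K+1}(\{t\})$. Corollary~\ref{cor.witness}, applied for all $y$, gives $[\partial c]=[\partial t]$. The forest $\partial c$ consists of $C_K(\partial t)$ and one member of $C_{K+1}(\partial t)$. So, by Lemma~\ref{lem.rank}, for all $j>K$,
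\[ \partial c\preceq C_j(\partial t)\preceq\partial t,\qquad\text{and hence}\qquad[C_j(\partial t)]=[\partial t]. \]
By Lemma~\ref{lem.theta}, the decoded truth values of $\theta^{K+1}$ and of $\theta^{K+2}$ agree in every state. The formula $\psi_y$ depends only on decoded letters, so $\theta^{K+2}_y$ and $\theta^{K+3}_y$ are equivalent. The candidate passes step 4.

If $k$ is the number found there, then $\eta^k_Y$ is equivalent to $\eta^j_Y$ for all $j\geq k$ and all $Y$. For $j\geq d(\chi)$ and suitable $Y$, the latter is equivalent to $\chi$ by Lemma~\ref{lem.theta} and Corollary~\ref{cor.witness}. So step 5 returns a formula. Downward closed inputs are handled by negating them.
\end{proof}

\section{Monotone versus positive path formulas}\label{sec.expr}

We now show that `monotone' cannot be replaced by `positive' in Theorem~\ref{thm.pres}.

\subsection{Shifting a word}

Let $B$ be a finite set, and suppose that $P$ contains an atom $r_b$ for each $b\in B$. Let $\ell_b$ be a state labelled $\{r_b\}$ whose only successor is a state with empty label and a loop. For a word $w=(a_i,Y_i)_i$ over $\Sigma\times2^B$, define
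\[ \widehat w=\cat(a_i,\{\ell_b\mid b\in Y_i\})_i. \]
We only use words whose labels $a_i$ contain no atom $r_b$. Then $v_i\models\E\X r_b$ iff $b\in Y_i$, and no state off the spine satisfies $\E\X r_b$. If $w$ is eventually constant, $\widehat w$ is bisimilar to a finite model. We order letters by $(a,Y)\leq(a',Y')$ iff $a=a'$ and $Y\subseteq Y'$, and words of equal length letter by letter.

The following adapts the game argument of \cite{Kup}. Consider two infinite words
\[ x_0x_1\cdots x_m\,z\qquad\text{and}\qquad y_0y_1\cdots y_{m-1}\,z, \]
where the {\em blocks} $x_i$ and $y_j$ are finite words of one common length. Call $x_i$ and $y_j$ {\em aligned} if $j=i\leq m-2$ or $j=i-1\geq1$. Let $w,w'$ be these two words, in either order. We say that $w'$ is an {\em $m$-shift} of $w$ if, in each aligned pair, the block of $w$ is $\leq$ the block of $w'$.

\begin{lemma}\label{lem.shift}
For every $\phi\in\XCTLs$ there is an $m_0$ such that, if $w'$ is an $m$-shift of $w$ with $m\geq m_0$ and $\widehat w\models\phi$, then $\widehat{w'}\models\phi$.
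\end{lemma}
\begin{proof}
By Lemma~\ref{lem.words}, the truth of $\phi$ in a caterpillar is expressed by a positive sentence about labels and profiles. Let $n$ be its quantifier rank, and put $m_0=2^{n+1}+2$. Larger letters have larger side forests and hence larger profiles. By the usual induction on formulas, it suffices to give Duplicator a strategy in the $n$-round Ehrenfeucht--Fra\"iss\'e game that preserves the order of the chosen positions and keeps each chosen letter of $w$ below its partner in $w'$.

Duplicator answers a position of $z$ by the same position of the other copy of $z$. She answers a position in a block by the same position in a partner block. To choose partners she maintains numbers $p<q$, initially $p=1$ and $q=m-1$. If the chosen block, $x_i$ or $y_i$, has index $i\leq(p+q)/2$, she pairs $x_i$ with $y_i$ and replaces $p$ by $\max(p,i)$. Otherwise she pairs it according to the pattern $(x_j,y_{j-1})$ and replaces $q$ by $\min(q,j)$.

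Each round leaves at least half of $q-p$, so $q-p\geq2$ throughout. All pairs have the form $(x_i,y_i)$ with $i\leq p$ or $(x_j,y_{j-1})$ with $j\geq q$. They are therefore aligned, and the order is preserved.
\end{proof}

\subsection{Failure of the preservation theorem}

\begin{theorem}\label{thm.failure}
The upward closed CTL formula $\rho$ is not equivalent to any formula of \XCTLs, even over finite models. Thus $\neg\rho$ is preserved under refinements and under submodels, but has no equivalent in \ACTLs.
\end{theorem}
\begin{proof}
Take $B=\Z$, empty labels on the spine, and blocks of length one, which we identify with subsets of $\Z$. Let $z=\emptyset^\omega$. For $m\geq3$, let $w=y_0\cdots y_{m-1}z$ and $w'=x_0\cdots x_mz$, where
\[ y_0=\{1\},\qquad y_j=\{j+2\}\ \ (0<j<m-1),\qquad y_{m-1}=\{m+2\},\qquad x_i=\{i+1,i+2\}. \]
Then $y_j\subseteq x_j$ for $j\leq m-2$, and $y_j\subseteq x_{j+1}$ for $j\geq1$. So $w'$ is an $m$-shift of $w$.

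In $\widehat w$, the path $v_0\cdots v_{m-1}$ hits offset $1$ at its first state, offset $2$ at its inner states, and offset $0$ at its last state. So $\widehat w\models\rho$. In $\widehat{w'}$, a marked path is a segment of the spine, and it hits exactly two offsets. So $\widehat{w'}\not\models\rho$. Both are bisimilar to finite models. For large $m$, Lemma~\ref{lem.shift} rules out any given formula of \XCTLs.
\end{proof}

\section{Deciding definability in \ACTLs}\label{sec.undec}

The words in the last proof can be made as long as we like. We now make that depend on an undecidable condition, by letting the blocks carry successive configurations of a cellular automaton.

\subsection{From cellular automata to formulas}

A {\em rule} is a map $\delta:\Gamma^2\to\Gamma$, where $\Gamma$ is a finite set with an element $0$ and $\delta(0,0)=0$. Applying $\delta$ to all adjacent pairs shortens a word by one letter. Doing this $n$ times gives a map $\delta^n:\Gamma^{n+1}\to\Gamma$. The rule is {\em nilpotent} if some $\delta^n$ is constantly $0$.

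\begin{theorem}[\cite{Kari}]\label{thm.kari}
It is undecidable whether a rule is nilpotent.
\end{theorem}

Fix a rule $\delta$. For a {\em row} $x=x_1\cdots x_l\in\Gamma^+$, let $D(x)$ be the row of the same length with $i$th letter $\delta(x_i,x_{i+1})$, where $x_{l+1}=0$. A row is {\em zero} if all its letters are $0$.

Let $B=\Z\times\Gamma$. We consider infinite words over the atoms $\#$, $e$ and $q_{\tau,c}$ for $(\tau,c)\in B$. The terms `positive' and `monotone' refer to the atoms $q_{\tau,c}$. A word is {\em well-formed} if it contains $e$, and the part before the first $e$ starts with $\#$ and has at least two positions with $\#$. That part is cut into {\em blocks}, numbered from $0$, each beginning at a $\#$.

A position {\em has $c$ on track $\tau$} if it carries $q_{\tau,c}$. Track $\tau$ is {\em complete} in a block if each position of the block has a symbol on it. A block {\em clashes} if one of the following holds.
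\begin{enumerate}
\item Some position has two symbols on one track.
\item All three tracks are complete.
\item Tracks $\tau$ and $\tau+1$ are complete, and either every position has $0$ on track $\tau$, or some position has $c$ on track $\tau$ and $d\neq\delta(c,c')$ on track $\tau+1$. Here $c'$ is a symbol on track $\tau$ of the next position, or $c'=0$ at the end of the block.
\end{enumerate}
So a block that does not clash has at most two complete tracks. If it has two, they are $\tau$ and $\tau+1$ for a unique $\tau$, and they carry rows $x$ and $D(x)$ with $x$ not zero.

The {\em offsets} of block $i$ form the set $O_i=\{\tau-i\mid\text{track $\tau$ is complete in block $i$}\}\subseteq\Z$. Let $L_\delta$ be the set of well-formed words in which some block clashes or all blocks have a common offset. This language is monotone.

Write $\nm{bd}$ for $\#\vee e$. At the start of a block, we can express `everywhere in this block', `somewhere in this block' and `at the start of the next block' by
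\[ \chi\wedge\X(\chi\U\nm{bd}),\qquad\chi\vee\X(\neg\nm{bd}\U(\neg\nm{bd}\wedge\chi)),\qquad\mathsf N\chi:=\X(\neg\nm{bd}\U(\#\wedge\neg e\wedge\chi)). \]
These do not negate $\chi$. Hence there are positive LTL formulas $\nm{wf}$, for well-formedness, and $\nm{clash}$, which says of a well-formed word that some block clashes.

\begin{lemma}\label{lem.offsets}
A well-formed word without clashes has no common offset iff
\begin{itemize}
\item[(a)] $O_i\cap O_{i+1}=\emptyset$ for some $i$, or
\item[(b)] there are $i,j$ with $j\geq i+2$, and $o\in\Z$, such that $O_l=\{o,o+1\}$ for $i<l<j$, and $O_i\cap O_{i+1}$ and $O_{j-1}\cap O_j$ are different singletons.
\end{itemize}
An LTL formula $\psi_\delta$ for $L_\delta$ can be computed from $\delta$.
\end{lemma}
\begin{proof}
Each of (a) and (b) excludes a common offset. Conversely, take a minimal interval $[i,j]$ of blocks without a common offset. If (a) fails, then $j\geq i+2$. Some $o'$ is common to $O_i,\dots,O_{j-1}$, and some $o''$ is common to $O_{i+1},\dots,O_j$. Then $o'\notin O_j$ and $o''\notin O_i$, so $o'\neq o''$, and the inner sets equal $\{o',o''\}$. This is (b).

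Condition (b) says that each inner block has two offsets, the same as its inner neighbours, and that one end block shares only the first of them with its neighbour, and the other end block only the second. Like (a), this only compares the complete tracks of adjacent blocks. So $L_\delta$ is effectively definable in first-order logic, and hence in LTL.
\end{proof}

Over the atoms $\#$, $e$ and $r_b$ for $b\in B$, we now define
\[ \phi_\delta:=\E\psi_\delta[\E\X r_b/q_b]_{b\in B}. \]
This formula belongs to \MCTLs, so it is upward closed.

\subsection{Rules that are not nilpotent}

\begin{lemma}\label{lem.nonnil}
If $\delta$ is not nilpotent, then $\phi_\delta$ has no equivalent in \XCTLs.
\end{lemma}
\begin{proof}
Let $m\geq3$. Choose $x\in\Gamma^{m+1}$ with $\delta^m(x)\neq0$. Then none of the rows $x,D(x),\dots,D^m(x)$ is zero. Let $x_i$ be the block with $D^i(x)$ on track $i\bmod3$ and nothing on the other tracks. With unions taken position by position, put
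\[ y_0=x_0,\qquad y_j=x_j\cup x_{j+1}\ \ (0<j<m-1),\qquad y_{m-1}=x_m. \]
Let $z=\{e\}^\omega$, $w=x_0\cdots x_mz$ and $w'=y_0\cdots y_{m-1}z$. Then $w'$ is an $m$-shift of $w$.

All blocks of $w$ have offset $0$, so $w\in L_\delta$. No block of $w'$ clashes, its first block has only offset $0$, and its last block has only offset $1$. So $w'\notin L_\delta$. In $\widehat w$ and $\widehat{w'}$, the spine is the only path from the point that reaches $e$. Hence $\widehat w\models\phi_\delta$ and $\widehat{w'}\not\models\phi_\delta$. As $m$ is arbitrary, Lemma~\ref{lem.shift} applies.
\end{proof}

\subsection{Nilpotent rules}

For a nilpotent rule we must find a positive formula for $L_\delta$. Positive first-order logic can be translated into positive LTL on finite words \cite{IKM}, but here a direct construction is short. It concerns automata in which a higher state is always at least as good as a lower one.

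\begin{lemma}\label{lem.linear}
Let $g_{h,h'}$, for $0\leq h\leq n$ and $0\leq h'\leq n+1$, be positive LTL formulas such that $g_{h,h'}$ implies $g_{k,k'}$ whenever $k\geq h$ and $k'\leq h'$. A {\em run} on a word is a finite sequence $h_0,\dots,h_j$ such that $h_0=n$, $h_j=n+1$, and for all $i<j$ we have $0\leq h_i\leq n$ and $g_{h_i,h_{i+1}}$ holds at position $i$. Some positive LTL formula defines the words that have a run.
\end{lemma}
\begin{proof}
Let $f_i(h)$ be the largest $h'$ such that $g_{h,h'}$ holds at position $i$, or $-1$ if there is none. Each $f_i$ is monotone. The {\em trajectory} from $h$ at position $i$ is $h,f_i(h),f_{i+1}(f_i(h)),\dots$, and it stops if it reaches $-1$ or $n+1$. A trajectory that starts above another stays at or above it while both continue. A run exists iff the trajectory from $n$ at position $0$ reaches $n+1$.

For $0\leq l\leq u+1\leq n+1$ we construct positive formulas $R^h_{l,u}$ that say: the trajectory from $h$ at the present position exceeds $u$ at some time, and is not below $l$ before then. The formula we want is $R^n_{0,n}$. The construction is by induction on $u-l$. Put $R^h_{l,u}:=\top$ if $h>u$, and $R^h_{l,u}:=\bot$ if $h<l$. This covers all $h$ when $l=u+1$. Once all $R^h_{l,u}$ are defined, the formula
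\[ S^h_{l,u}:=\bigvee_{h'}(g_{h,h'}\wedge\X R^{h'}_{l,u}) \]
makes the same statement about the trajectory from $h$ with its first entry removed. For $l\leq h\leq u$ we define
\[ R^h_{l,u}:=R^h_{l+1,u}\vee\bigl(R^h_{l,u-1}\wedge(S^u_{l,u-1}\U S^l_{l+1,u})\bigr). \]

Suppose that the trajectory $h=h_0,h_1,\dots$ first leaves $[l,u]$ at time $j$, and does so upwards. If it does not visit $l$ before then, the first disjunct holds. Otherwise, let $i<j$ be its last visit to $l$. Then $S^l_{l+1,u}$ holds at time $i$. The formula $R^h_{l,u-1}$ holds at time $0$. At any time before $i$, the trajectory started in $u$ stays at or above ours. So it is again at least $u$ by time $j$, without having been below $l$. Hence $S^u_{l,u-1}$ holds at all times before $i$.

Conversely, the first disjunct clearly suffices. Assume the second, with the until fulfilled at time $i$. By $R^h_{l,u-1}$, the trajectory reaches a value $\geq u$ without dropping below $l$. Whenever it equals $u$ before time $i$, the formula $S^u_{l,u-1}$ says that it does so again. So either it has left $[l,u]$ upwards by time $i$, or it stays in $[l,u]$ up to and including time $i$. In the latter case it is from then on at or above the trajectory started in $l$. By $S^l_{l+1,u}$, it exceeds $u$ without dropping below $l$.
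\end{proof}

\begin{lemma}\label{lem.nil}
If $\delta$ is nilpotent, then $\phi_\delta$ has an equivalent in \XCTLs.
\end{lemma}
\begin{proof}
Let $\delta^n$ be constantly $0$. The {\em height} of a row $x$ is the least $h$ such that $D^h(x)$ is zero. It is at most $n$. Consider a well-formed word without clashes, with blocks $0,\dots,m$. If tracks $\tau$ and $\tau+1$ are both complete in a block, the row on track $\tau$ is strictly higher than the row on track $\tau+1$.

A row has height $\leq h$ iff $\delta^h$ vanishes on all its windows of length $h+1$, padded with zeros at the end. On a complete track each position has exactly one symbol. So this condition and its negation can both be expressed positively, by listing windows. Hence there are positive formulas $\nm{row}_{\tau,h}$ which say, at the start of a block of such a word, that track $\tau$ is complete and its row has height $h$.

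A {\em route} is a sequence $\tau_0,\dots,\tau_{m-1}$ such that track $\tau_i$ is complete in block $i$ and track $\tau_i+1$ is complete in block $i+1$. Thus $\tau_i-i\in O_i\cap O_{i+1}$. For $0<i<m$, the route {\em arrives} in block $i$ on track $\tau_{i-1}+1$ and {\em leaves} on track $\tau_i$. It {\em climbs} there if it leaves on a higher row than it arrived on, and {\em drops} if it leaves on a lower one. We claim:
\begin{quote}
There is a common offset iff some route never climbs and some route never drops.
\end{quote}
A common offset gives a route that does neither. Suppose there is no common offset, and apply Lemma~\ref{lem.offsets}. In case (a) there is no route. In case (b), the row with offset $o$ is the higher one in each inner block. If $O_i\cap O_{i+1}=\{o\}$, every route arrives in block $i+1$ with offset $o$ and leaves block $j-1$ with offset $o+1$, so it drops somewhere. If $O_i\cap O_{i+1}=\{o+1\}$, every route climbs somewhere. This proves the claim.

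Now let $\nm{fin}:=\#\wedge\X(\neg\#\U e)$. Before the first $e$, it holds only at the start of the last block. Put $g_{h,n+1}:=\nm{fin}$ and, for $h'\leq n$,
\[ g_{h,h'}:=\nm{fin}\vee(\neg\#\wedge[h'\leq h])\vee\Bigl(\#\wedge\bigvee_{k\leq h}\ \bigvee_{k'\geq h'}\ \bigvee_\tau(\nm{row}_{\tau,k}\wedge\mathsf N\,\nm{row}_{\tau+1,k'})\Bigr). \]
These formulas satisfy the hypothesis of Lemma~\ref{lem.linear}. At the start of each block but the last, a run chooses a step of a route. That step leaves at a height no greater than the current state, and the new state is at most the height at which it arrives. Inside a block the state cannot increase. So there is a run iff some route never climbs. Lemma~\ref{lem.linear} gives a positive formula $\xi_1$ for this. Replacing each height $h$ by $n-h$ gives a positive formula $\xi_2$ for the existence of a route that never drops.

By the claim, the positive formula $\nm{wf}\wedge(\nm{clash}\vee(\xi_1\wedge\xi_2))$ defines $L_\delta$. Using it in place of $\psi_\delta$ turns $\phi_\delta$ into a formula of \XCTLs.
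\end{proof}

\begin{theorem}\label{thm.undec}
It is undecidable whether a downward closed \CTLs{} formula is equivalent to a formula of \ACTLs. When such an equivalent exists, its least size has no computable bound in the size of the given formula.
\end{theorem}
\begin{proof}
The formula $\neg\phi_\delta$ is downward closed and computable from $\delta$. By Lemmas~\ref{lem.nonnil} and~\ref{lem.nil}, it has an equivalent in \ACTLs{} iff $\delta$ is nilpotent. Apply Theorem~\ref{thm.kari}.

Atoms of an equivalent formula that do not occur in the given one can be replaced by $\bot$. A computable size bound would therefore leave finitely many formulas to test for equivalence, and would make the problem decidable.
\end{proof}

\section{Conclusions and further research}

\paragraph*{Conclusions}
\ACTLs{} does not express all \CTLs{} properties that are preserved under refinement, or even all such CTL properties. The gap lies entirely in the difference between positive and monotone path formulas. Admitting monotone ones closes it, and with automata as path formulas it does not arise. For preserved properties, definability in \CTLs{} is decidable, whereas definability in \ACTLs{} is not.

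\paragraph*{The limits of the method}
Theorem~\ref{thm.dec} does not cover $\mu$-calculus formulas that are neither upward nor downward closed. Closure is used at one essential point, in Theorem~\ref{thm.rank}, where it allows us to replace a model by its counterpart in $\N$.

\paragraph*{Further research on a finite syntax}
The fragment \MCTLs{} has a decidable syntax, but it draws on infinitely many path connectives. We do not know whether finitely many monotone LTL connectives, added to \XCTLs, already give all upward closed \CTLs{} properties.

\paragraph*{Complexity}
We have not analysed the complexity of the procedure in Table~\ref{tab.proc}, which calls a general boundedness algorithm for MSO. The inductions (\ref{eq.theta}) have a special form, so a direct test may be much cheaper. The least size of an \MCTLs{} equivalent of an upward closed formula also remains to be determined.

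\end{document}
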